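# Flattening one triangle: a short proof that most Alexandrov surfaces are moderately smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh, Rouyer and Vîlcu proved that most Alexandrov surfaces of curvature $\ge\kappa$ have no conical points, and that at most of their points the lower curvature is $\kappa$ and, flat surfaces excepted, the upper curvature is $\infty$. We derive all three assertions from one operation: replacing a thin triangle by its comparison triangle. The argument needs no polyhedral approximation, smoothing or embedding theorem.

## 1. The theorem, and what is new

Let $\mathcal A(\kappa)$ be the space of compact two-dimensional Alexandrov spaces of curvature $\ge\kappa$ without boundary, with the Gromov–Hausdorff metric. Put $\mathcal B=\mathcal A(\kappa)$ if $\kappa\neq0$, and $\mathcal B=\{A\in\mathcal A(0):\chi(A)>0\}$ if $\kappa=0$. *Most* means all outside a meagre set. Write $\theta(x)$ for the total angle at a point $x$, and $\omega(x)=2\pi-\theta(x)$. The point is *conical* if $\omega(x)>0$.

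A *segment* is a shortest path. A *triangle* $T$ consists of three segments joining three points. Let $e(T)$ be its angle sum minus $\pi$, and let $\sigma(T)$ be the area of the Euclidean triangle with the same side lengths. Call $T$ *nondegenerate* if $\sigma(T)>0$. A small triangle that is a Jordan curve bounds a small open disc, its *interior*, whose area (Hausdorff measure) is $\mu(T)$.

Let $T$ shrink to $x$, with $x$ in its interior. Alexandrov's curvatures $\underline K(x)$, $\overline K(x)$ are the lower and upper limits of $e/\sigma$. (Degenerate triangles are disregarded; giving them the ratio $+\infty$ would change nothing below.) Let $\underline G_a(x)$, $\overline G_a(x)$ be the lower and upper limits of $e/\mu$ over triangles with all angles $\ge a$. Machigashira's curvatures $\underline G(x)$, $\overline G(x)$ are their limits as $a\to0$.

**Theorem** ([IRV, Theorems 3.1 and 4.1]).

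**(a)** Most $A\in\mathcal A(\kappa)$ have no conical points.

**(b)** For most $A\in\mathcal A(\kappa)$, at most points $x\in A$ we have $\underline K(x)=\underline G(x)=\kappa$.

**(c)** For most $A\in\mathcal B$, at most points $x\in A$ we have $\overline K(x)=\overline G(x)=\infty$.

By contrast, $\underline G=\overline G$ almost everywhere on every Alexandrov surface [M].

**The previous proof.** The only earlier proof I know is that of [IRV]. It has four main steps.

1. Polyhedra are shown to be dense, using the triangulation and convergence theorems of Alexandrov and Zalgaller.
2. Their vertices are smoothed by solving a differential equation.
3. Polyhedra with densely spread vertices are constructed. For $\kappa=0$ this uses Alexandrov's embedding theorem, with an equivariant version for the projective plane.
4. Auxiliary curvatures are defined from the smallest and largest triangles with given vertices, and are proved semicontinuous on surfaces without conical points.

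**What is new.** Steps 1–3 are replaced by one operation, *flattening* a triangle, with one elementary distance estimate (Lemma 4).

- Flattening a tiny triangle creates a patch of constant curvature $\kappa$.
- Flattening a tiny triangle around a conical point splits its curvature into three nearly equal parts.
- Flattening a long thin triangle creates a conical point wherever we want one.

The operation is intrinsic, and is the same for every $\kappa$ and every topological type. Step 4 disappears, because we only follow one explicit triple of points under perturbation. Parts (b) and (c) no longer depend on (a).

**Borrowed ideas.** Replacing all faces of a triangulation by comparison triangles is Alexandrov's classical device. Rouyer and Vîlcu [RV, §4] cut a digon out of a polyhedron to create a vertex, which is a relative of our third construction. Lemma 1 is standard (compare [IRV, Lemma 3.2]), Lemma 2 is due to Machigashira [M], and Lemma 7 is a form of the Kuratowski–Ulam theorem (compare [MT, Theorem A.1]). All three are proved here.

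## 2. Preliminaries

Let $M_\kappa$ be the model plane of curvature $\kappa$. Read $\pi/\sqrt\kappa$ as $\infty$ if $\kappa\le0$. Besides plane topology, we use four classical facts about every $A\in\mathcal A(\kappa)$.

**(F1) Comparison** ([BGP]; [BBI, Ch. 10]). $A$ is a closed topological surface of diameter $\le\pi/\sqrt\kappa$. Segments do not branch. The angle between two segments from $p$ is at least the comparison angle $\tilde\angle$ in $M_\kappa$, and is the limit of the comparison angles as the segments are shortened. The directions at $p$ form a circle of length $\theta(p)\le2\pi$, in which directions of segments are dense. As $\lambda\to\infty$, $(\lambda A,p)$ converges to the Euclidean cone over this circle.

It follows that a proper subsegment is the only segment between its ends, that interior points of segments are not conical, and that nondegenerate triangles are Jordan curves. Also, the three angles between three segments from $p$ have sum at most $\theta(p)$.

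**(F2) Charts** ([BGP, §9]; [BBI, §10.9]). For each $\varepsilon>0$, a nonconical point has a neighbourhood that is $(1+\varepsilon)$-bi-Lipschitz to an open subset of the plane.

**(F3) Alexandrov's gluing theorem** ([P]; stated in this form in [RV, §2]). Suppose a closed surface is glued from finitely many geodesic polygons cut from surfaces of curvature $\ge\kappa$, with angle sum at most $2\pi$ at each point. Then it belongs to $\mathcal A(\kappa)$.

**(F4) Gauss–Bonnet** ([AZ], [M]). There is a finite signed Borel measure $\Omega$ on $A$ with $\Omega(\{x\})=\omega(x)$ and the following property. If a triangle bounds a disc $D$, and $\beta_1,\beta_2,\beta_3$ are its angles measured inside $D$, then $\beta_1+\beta_2+\beta_3-\pi=\Omega(\operatorname{int}D)$.

In particular $\sum_x\omega(x)<\infty$, so there are only countably many conical points.

**Lemma 1.** *Let $(X_k,p_k)\to(X,p)$, where the $X_k$ are Alexandrov surfaces with a common lower curvature bound, and $X$ is an Alexandrov surface or a tangent cone of one. Let segments $\gamma_k,\gamma_k'$ from $p_k$ converge to nonconstant segments $\gamma,\gamma'$. Then:*

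*(i) $\liminf\angle(\gamma_k,\gamma'_k)\ge\angle(\gamma,\gamma')$;*

*(ii) $\liminf\theta(p_k)\ge\theta(p)$;*

*(iii) if $X$ is smooth Riemannian near $p$, then $\angle(\gamma_k,\gamma_k')\to\angle(\gamma,\gamma')$.*

*Proof.* For small $t>0$,
$$\angle(\gamma_k,\gamma_k')\ \ge\ \tilde\angle\,\gamma_k(t)\,p_k\,\gamma_k'(t)\ \longrightarrow\ \tilde\angle\,\gamma(t)\,p\,\gamma'(t).$$
Letting $t\to0$ gives (i).

Any segment from $p$, once shortened, is unique, and hence is a limit of segments from $p_k$. For (ii), apply (i) to three such segments whose angle sum is close to $\theta(p)$.

For (iii), add to $\gamma,\gamma'$ a short segment opposite to $\gamma$. The three angles at $p$ have sum $2\pi$, and those at $p_k$ have sum at most $2\pi$. By (i), each of them converges. ∎

**Lemma 2.** *If triangles $T_k$ that are Jordan curves, with all angles $\ge a>0$, shrink to a nonconical point, then $\sigma(T_k)/\mu(T_k)\to1$.*

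*Proof.* Rescale so that the longest side of $T_k$ has length $1$. By (F2), the rescaled surfaces, based at a vertex of $T_k$, converge to the plane through $(1+o(1))$-bi-Lipschitz charts. It suffices to treat subsequences along which, in these charts, the sides converge uniformly to those of a plane triangle $T$.

The two longest sides of $T$ have length at least $1/2$, and by Lemma 1(iii) they make an angle $\ge a$. So $T$ is nondegenerate. A point not on $T$ eventually has the same winding number with respect to $T_k$ and $T$, and so lies inside both or neither. By bounded convergence, the rescaled $\mu(T_k)$ tends to the area of $T$. So does the rescaled $\sigma(T_k)$. ∎

Let $\tilde T\subset M_\kappa$ denote the solid comparison triangle of $T$. As $\operatorname{diam}T\to0$,
$$e(T)\ \ge\ e(\tilde T)=\kappa\operatorname{area}(\tilde T)=(\kappa+o(1))\,\sigma(T),\tag{1}$$
uniformly in the shape of $T$. To see the uniformity, let $t$ run over $s,s-\ell_1,s-\ell_2,s-\ell_3$, where the $\ell_i$ are the side lengths and $s$ is the semiperimeter. Compare Heron's formula $\sigma^2=\prod t$ with L'Huilier's formula $\tan^2(\operatorname{area}/4)=\prod\tan(t/2)$ for $\kappa=1$. For $\kappa=-1$ the right side has $\tanh$ in place of $\tan$.

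By (1) and Lemma 2, at every nonconical point
$$\kappa\le\underline K\le\underline G\le\underline G_{\pi/4},\qquad \overline G_{\pi/4}\le\overline G\le\overline K.\tag{2}$$

**Lemma 3.** *For every $x\in A$ there are triples $p_k,q_k,r_k\in A\setminus\{x\}$ tending to $x$, whose mutual distances have ratios tending to $1$, with the following property. However the sides are chosen, each angle of the triangle $p_kq_kr_k$ has lower limit at least $(\pi+\omega(x))/3$.*

*Proof.* In the tangent cone at $x$, take three equally spaced points at distance $1$ from the apex. They are joined by unique segments. The resulting equilateral triangle bounds three flat isosceles triangles with apex angle $\theta(x)/3$. Its angles therefore equal $\pi-\theta(x)/3=(\pi+\omega(x))/3$. Approximate its vertices in $(kA,x)$ and apply Lemma 1(i). ∎

## 3. Flattening

Let a nondegenerate triangle $T\subset A$, of perimeter less than $2\pi/\sqrt\kappa$, bound a closed disc $D$. To *flatten* $T$, remove $\operatorname{int}D$ and glue in $\tilde T$, side to side.

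At a vertex $p$, let $\beta$ be the angle measured inside $D$, let $\alpha$ be the angle between the sides, and let $\tilde\alpha$ be the comparison angle. Then $\beta\ge\alpha\ge\tilde\alpha$, and
$$\omega_{\rm new}(p)=\omega(p)+\beta-\tilde\alpha\ \ge\ \alpha-\tilde\alpha\ \ge\ 0.\tag{3}$$
At the other points of $T$ the total angle remains $\pi+\pi$. By (F3), the new surface belongs to $\mathcal A(\kappa)$. It is homeomorphic to $A$.

**Lemma 4.** *Let $\gamma$ be a segment from $p$ to $v$ of length less than $\pi/\sqrt\kappa$; we allow $p=v$. Let $T_k=p_kq_kr_k$ be nondegenerate triangles with $p_k\to p$ and $q_k,r_k\to v$, whose sides $p_kq_k$ and $p_kr_k$ converge to $\gamma$. Then for large $k$ they bound discs $D_k$ converging to $\gamma$, and the flattened surfaces satisfy $(A_k,p_k)\to(A,p)$.*

*Proof.* By the Schoenflies theorem, $\gamma$ has arbitrarily thin disc neighbourhoods, and a Jordan curve in such a neighbourhood bounds a disc there. This gives $D_k$. Let $d,d_k$ be the metrics of $A,A_k$, and let $C_k=A\setminus\operatorname{int}D_k$ be their common part.

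Put $c_k=|p_kq_k|-|q_kr_k|$. Define
$$h(u)=\min\{|p_ku|,\,c_k\}$$
on $A$, and by the same formula on $\tilde T_k$, using the distance of $M_\kappa$. The two definitions agree on the sides issuing from $p_k$, and both give $c_k$ on the third side. So $h$ is a $1$-Lipschitz function on each of $A$ and $A_k$.

Both $D_k$ and $\tilde T_k$ collapse to a segment, on which $h$ becomes arclength. Hence there are $\eta_k\to0$ such that
$$|h(u)-h(w)|\le d(u,w)\le|h(u)-h(w)|+\eta_k\qquad(u,w\in D_k),$$
and the same holds for $d_k$ on $\tilde T_k$. Thus $|d-d_k|\le\eta_k$ on $T_k$.

Now join two points of $C_k$ by a segment in either surface. If it misses $T_k$, it is also a path in the other surface. Otherwise, replace the part between its first and last points on $T_k$ by a segment of the other surface. This adds at most $\eta_k$ to its length. So $|d-d_k|\le\eta_k$ on all of $C_k$.

Finally, $C_k$ is $\eta_k$-dense in both surfaces, because every value of $h$ is taken on the side $p_kq_k$. ∎

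For $\mathcal C\subset\mathcal A(\kappa)$, let $\mathcal C_*$ be the space of pairs $(A,x)$ with $x\in A\in\mathcal C$, up to isometry, with the pointed Gromov–Hausdorff metric. Call $x$ a *model point* if it has a neighbourhood isometric to an open subset of $M_\kappa$. Put $m(A)=\max_{x\in A}\omega(x)$.

**Proposition 5.**

*(i) The pairs $(A,x)$ with $x$ a model point are dense in $\mathcal A(\kappa)_*$.*

*(ii) For each $\varepsilon>0$, the set $\{m<\varepsilon\}$ is dense in $\mathcal A(\kappa)$.*

*(iii) The pairs $(A,x)$ with $x$ conical are dense in $\mathcal B_*$.*

*Proof.* **(i)** Flatten the triangles $T_k$ given by Lemma 3 at $x$, and place the base point inside $\tilde T_k$. Lemma 4 applies with $\gamma=\{x\}$.

**(ii)** Let $m(A)\le c$, where $c>0$. Only finitely many points have $\omega>c/2$. Let $x$ be one of them, and again flatten the triangles of Lemma 3 at $x$.

We have $|\Omega|(B(x,\rho)\setminus\{x\})\to0$ as $\rho\to0$. So the values of $\omega$ at the vertices of $T_k$ tend to $0$, and (F4) gives
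$$\beta_1+\beta_2+\beta_3-\pi=\omega(x)\,\mathbf 1_{\{x\in\operatorname{int}D_k\}}+o(1).$$
By Lemma 3, each $\beta_i\ge(\pi+\omega(x))/3-o(1)$. Hence $x\in\operatorname{int}D_k$ for large $k$, and each $\beta_i\to(\pi+\omega(x))/3$. The comparison angles tend to $\pi/3$. By (3), the new value of $\omega$ at each vertex tends to $\omega(x)/3\le c/3$.

So an arbitrarily small change of $A$ reduces the number of points with $\omega>c/2$, while keeping $m\le c$. Repeating this finitely often shows that $\{m\le c/2\}$ is dense in $\{m\le c\}$. Start from $c=2\pi$ and iterate.

**(iii)** Let $(A,x)\in\mathcal B_*$. We may assume that some $v\in A$ is not a model point. Indeed, otherwise $A$ is Riemannian of constant curvature $\kappa$. For $\kappa=0$ this contradicts $\chi(A)>0$. For $\kappa\ne0$, a slight rescaling makes the curvature greater than $\kappa$.

We may also assume $x\neq v$. Let $p$ be an interior point of a segment $xv$, as close to $x$ as we wish. Then $\theta(p)=2\pi$, and the segment $\gamma$ from $p$ to $v$ is unique and shorter than $\pi/\sqrt\kappa$. For each $q$ near $v$ choose a segment $pq$. By uniqueness, these segments converge to $\gamma$ as $q\to v$.

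Since $\theta(p)=2\pi$, polar coordinates at $p$ define a map $q\mapsto\tilde q\in M_\kappa$ that preserves distances from $p$ and angles at $p$. Suppose that $\angle qpr=\tilde\angle qpr$ for all $q,r$ near $v$. Then this map preserves all distances near $v$, and it is open there by invariance of domain. That makes $v$ a model point, a contradiction. Hence there are $q_k,r_k\to v$ with
$$\angle q_kpr_k>\tilde\angle q_kpr_k .$$

Shorten $pq_k$ and $pr_k$ slightly, keeping this inequality and the convergence. They are now unique segments making a positive angle, so neither of $q_k,r_k$ lies on a segment from $p$ to the other. Since also $|q_kr_k|\to0$, the triangle $pq_kr_k$ is nondegenerate for large $k$. Flatten it. By (3) the point $p$ becomes conical, and by Lemma 4, $(A_k,p)\to(A,p)$ in $\mathcal B_*$. ∎

## 4. The category argument

Call a triangle *fat* if it is nondegenerate and all its angles exceed $\pi/4$. Let $L_n\subset\mathcal A(\kappa)_*$ consist of the pairs $(A,x)$ such that the open ball $B(x,1/n)$ contains a fat triangle with $e/\sigma<\kappa+1/n$. Define $H_n$ in the same way with $e/\sigma>n$.

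**Lemma 6.** *If $x$ is a model point, then $(A,x)\in\operatorname{int}L_n$. If $x$ is conical, then $(A,x)\in\operatorname{int}H_n$.*

*Proof.* In each case there are three points such that *every* triangle with these vertices is as required. At a model point, take the vertices of a small equilateral triangle in the model neighbourhood. Its sides are unique, and equality holds in (1). At a conical point, take a triple from Lemma 3 with $k$ large. Then $e>\omega(x)/2$, while $\sigma$ is as small as we wish.

Now let $(A_j,x_j)\to(A,x)$. Approximate the three points in $A_j$ and join them by segments. Along a subsequence, these triangles converge to a triangle with the chosen vertices. Apply Lemma 1(iii) in the first case and Lemma 1(i) in the second. All the requirements are strict inequalities, so they eventually hold along the subsequence. Thus no sequence outside $L_n$, respectively $H_n$, converges to $(A,x)$. ∎

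**Lemma 7.** *If $W$ is open and dense in $\mathcal C_*$, then for most $A\in\mathcal C$ the set $W_A=\{x:(A,x)\in W\}$ is dense in $A$.*

*Proof.* The projection $f:\mathcal C_*\to\mathcal C$ is continuous. It is open, because if $A_j\to A$ then every point of $A$ is a limit of points of $A_j$. Let $(V_i)$ be a countable base of the separable metric space $\mathcal C_*$. The set $f(V_i\cap W)$ is open and is dense in $f(V_i)$. So $f(V_i)\setminus f(V_i\cap W)$ is nowhere dense.

Let $A$ avoid all these differences, and let $x\in A$. Every $V_i$ containing $(A,x)$ contains some $(A,y)\in W$. So there are $y_j\in W_A$ with $(A,y_j)\to(A,x)$. If $y$ is a limit point of the $y_j$, then $(A,y)$ is isometric to $(A,x)$. Since $\overline{W_A}$ is invariant under isometries, it contains $x$. ∎

**Proof of the Theorem.** **(a)** The set $\{m\ge1/n\}$ is closed, by compactness and Lemma 1(ii). It has empty interior by Proposition 5(ii). Every surface with a conical point lies in one of these sets.

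**(b)** By Proposition 5(i) and Lemma 6, $\operatorname{int}L_n$ is dense in $\mathcal A(\kappa)_*$. By Lemma 7, for most $A$ the set $\{x:(A,x)\in L_n\}$ is dense in $A$ for every $n$. Fix such an $A$.

For large $N$, let $U_N$ be the union of the interiors of all triangles in $A$ that witness $(A,x)\in L_n$ for some $x$ and some $n\ge N$. This set is open. It is dense, because each triangle lies in the closure of its interior. Hence most $y\in A$ are nonconical and belong to every $U_N$.

Such a point $y$ is interior to arbitrarily small fat triangles with $e/\sigma\le\kappa+o(1)$. By Lemma 2, $\underline G_{\pi/4}(y)\le\kappa$. By (2), $\underline K(y)=\underline G(y)=\kappa$.

**(c)** Repeat the proof of (b) with $\mathcal B$, $H_n$ and Proposition 5(iii). Most $y$ are now nonconical and interior to arbitrarily small fat triangles with $e/\sigma\to\infty$. By Lemma 2, $\overline G_{\pi/4}(y)=\infty$. By (2), $\overline K(y)=\overline G(y)=\infty$. ∎
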